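# Verlinde's Formula and the Congruence Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the congruence property of a pair of modular matrices $S,T$ follows from the rationality of their Verlinde coefficients alone. Let $n$ be the order of $T$ modulo scalars. For odd $n$ we prove the Coste–Gannon conjecture in full, with no category, characters or Frobenius–Schur indicators. For every $n$ we prove that $\Gamma(n)$ has solvable image, and for $3\nmid n$ that $\langle S,T\rangle$ is finite. The congruence property is forced exactly when $n$ is odd or $n\in\{2,4\}$. We also construct modular data with nonnegative integer fusion rules for which $\langle S,T\rangle$ is infinite.

## 1. Introduction

A rational conformal field theory (RCFT) determines a representation $\rho$ of $\Gamma={\rm SL}_2(\mathbb Z)$. Put
$$s=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad u=sts^{-1},$$
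and let $S,T,U$ be their images. Rows and columns are labelled by the primary fields, and the fusion coefficients are
$$N_{ab}^c=\sum_d\frac{S_{ad}S_{bd}\overline{S_{cd}}}{S_{0d}}.\tag1$$
One says $\rho$ has the *congruence property* if it is trivial on some principal congruence subgroup $\Gamma(L)$. Throughout, $N$ is the order of $T$ and $n$ is its order modulo scalars.

Coste and Gannon [CG2] conjectured that $\rho$ is trivial on $\Gamma(N)$, that $S$ has entries in $\mathbb Q(e^{2\pi i/N})$, and that $T$ obeys the Galois relation (3) below. Their main theorem gives triviality on $\Gamma(N)$ from three inputs: the numbers (1) are rational, $N$ is odd, and Bantay's indicators [By1] are integers. The last input comes from the braiding.

Later work removed the parity condition by using more of the theory. Bantay [By2] and Xu [X] used permutation orbifolds. Sommerhäuser–Zhu [SZ], Ng–Schauenburg [NS] and Dong–Lin–Ng [DLN] used generalised Frobenius–Schur indicators, settling the conjecture for modular tensor categories. The unbounded denominators theorem [CDT] applies when one has characters with integer coefficients. There are also recent results in higher genus [CNW].

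All of these need more than $S$ and $T$. Yet in classification problems the matrices come first, and a category realising them may not exist. We therefore ask what the matrices themselves imply. Assuming only their formal properties and the rationality of (1), we prove the following.

* If $n$ is odd, all three assertions of the conjecture hold (Theorem 5).
* For any $n$, the group $\rho(\Gamma(n))$ is solvable. If $3\nmid n$, it centralises $\rho(\Gamma(4))$ and $\rho(\Gamma)$ is finite (Theorem 6).
* The congruence property can fail for every even $n>4$ (Theorem 7). The image can be infinite even when (3) holds and all $N_{ab}^c\in\mathbb Z_{\ge0}$ (Theorem 8).

For data coming from a modular category, the positive conclusions are known by [NS, DLN]. What is new is that no such structure is needed.

Our starting point is an observation from [CG2, §2.6]: Galois conjugation produces further diagonal solutions $T'$ of $(ST')^3=I$. We show that $T/T'$ always commutes with $STT'S^{-1}$, and this replaces the braiding. Section 2 contains the positive results and section 3 the examples.

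## 2. When modular data has the congruence property

### 2.1. Modular data

By *modular data* we mean symmetric unitary matrices $S,T$ such that:

* $T$ is diagonal of finite order, and $(ST)^3=I$;
* $C=S^2$ is a permutation matrix commuting with $T$, and $C^2=I$;
* the $S_{0d}$ are real and nonzero, and the numbers (1) are rational.

This is weaker than the usual notion [G], which requires $N_{ab}^c\in\mathbb Z_{\ge0}$.

For $\ell\in\hat{\mathbb Z}^\times=\prod_p\mathbb Z_p^\times$, let $\sigma_\ell$ be the Galois automorphism raising roots of unity to the power $\ell$. By [dBG, CG1], the entries of $S$ are cyclotomic, and there is a homomorphism $\ell\mapsto G_\ell$ to signed permutation matrices with $G_{-1}=C$ and
$$\sigma_\ell(S)=G_\ell S=SG_\ell^{-1}.\tag2$$
Conversely, (2) implies that the numbers (1) are rational, since $\sigma_\ell$ then permutes the terms of the sum. The Galois relation conjectured in [CG2] is
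$$G_\ell TG_\ell^{-1}=T^{\ell^2}\quad\text{for all }\ell.\tag3$$

We use the following identities of $\Gamma$:
$$TUT=S,\qquad (U^2T)^2=C.\tag4$$
Also, if $X$ and $SXS^{-1}$ are both diagonal, then $X$ is scalar, because row $0$ of $S$ has no zeros.

Write $\varepsilon_p\in\hat{\mathbb Z}$ for the idempotent of $\mathbb Z_p$, and $h_p=h^{\varepsilon_p}$ for the $p$-part of an element $h$ of finite order.

### 2.2. Relations for ${\rm SL}_2(\mathbb Z/n)$

Part (a) below is a variant of [CG2, Lemma 1]; see also [SZ]. We prove it by the classical method of Gauss decomposition, because (b) needs the same calculation.

**Lemma 1.** *Let $H$ be a quotient of $\Gamma$ in which $t^n=1$. Suppose the elements $g_\ell=t^\ell u^{1/\ell}t^\ell s^{-1}$, for $\ell\in(\mathbb Z/n)^\times$, satisfy*
$$g_kg_\ell=g_{k\ell},\qquad sg_\ell=g_\ell^{-1}s,\qquad g_\ell t=t^{\ell^2}g_\ell .$$

*(a) If $t_2$ commutes with $u_3$, for instance if $6\nmid n$, then $\Gamma(n)$ has trivial image in $H$.*

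*(b) In any case $\Gamma(n)$ has solvable image in $H$.*

*Proof.* The hypotheses hold in ${\rm SL}_2(\mathbb Z/n)$, with $g_\ell={\rm diag}(\ell,1/\ell)$. Replacing $H$ by the image of $\Gamma$ in $H\times{\rm SL}_2(\mathbb Z/n)$, we may assume $H$ maps onto ${\rm SL}_2(\mathbb Z/n)$.

Suppose $i$ and $\ell=1-ij$ are units. Put $k=i/\ell$, so that $j=1/i-1/k$. Multiplying $t^iu^{1/i}=g_ist^{-i}$ by $u^{-1/k}=t^ks^{-1}g_k^{-1}t^k$ gives
$$t^iu^j=u^{j/\ell}g_\ell\,t^{i/\ell}.\tag5$$
The elements $g_\ell t^i$ multiply as they do in ${\rm SL}_2(\mathbb Z/n)$, where the form on the right of (5) is unique. By iteration, (5) therefore also holds for a sum of units $i=i_1+\dots+i_r$, provided every $1-j(i_1+\dots+i_\nu)$ is a unit.

For $j\in p\varepsilon_p\mathbb Z$ this proviso is automatic, so (5) holds for all $i$. In particular $u_p^p$ commutes with $t_q$ for primes $q\ne p$. For $p\ge5$, take $j=\varepsilon_p$ and
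$$i=1-\varepsilon_p=(1-2\varepsilon_p)+(-1)+(1+\varepsilon_p).$$
This shows that $u_p$ itself commutes with $t_q$. Conjugation by $s$ interchanges $t$ and $u$ in these statements.

(a) The groups $H_p=\langle t_p,u_p\rangle$ now commute with one another and generate $H$. The element $w=t_pu_pt_p$ interchanges $t_p$ and $u_p$ by conjugation. For $\ell$ equal to $1$ away from $p$ we have $g_\ell w=t_p^\ell u_p^{1/\ell}t_p^\ell$. Let $B$ be generated by $t_p$ and these $g_\ell$. Taking $\ell=-1$ at $p$ shows that $w^2\in B$.

These relations and (5) show that $t_p$ and $w$ permute the cosets $u_p^{pj}B$ and $t_p^iwB$. So if $p^r$ exactly divides $n$,
$$|H_p|\le(p^{r-1}+p^r)\,p^r\varphi(p^r)=|{\rm SL}_2(\mathbb Z/p^r)|.$$
Hence $H={\rm SL}_2(\mathbb Z/n)$.

(b) For $p\ge5$ put $K_p=H_p$. For $p=2,3$ let $K_p$ be generated by $t_p^p$, $u_p^p$ and the $g_\ell$ with $\ell\in1+p\varepsilon_p\mathbb Z$. By (5), each $K_p$ is normal in $H$ and commutes with $t_q,u_q$ for $q\ne p$. So the commutator $[t_2,u_3]$ lies in the centraliser $Y$ of $K=\prod K_p$. By (a), applied to $H/Y$, the image of $\Gamma(n)$ lies in $Y$.

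Since $t^6\in K$ and the Euclidean triangle group $(2,3,6)$ is solvable, $H/K$ is solvable. As $Y\cap K$ is abelian, $Y$ is solvable. ∎

### 2.3. Galois and $T$

The maps
$$Z_\ell(X)=G_\ell^{-1}\sigma_\ell^2(X)G_\ell$$
form an action of $\hat{\mathbb Z}^\times$ by ring automorphisms on cyclotomic matrices. They fix $S$ and preserve diagonal matrices. Relation (3) says that they fix $T$.

On the orbit of $T$ the action factors through some finite group $\mathcal G=(\mathbb Z/L)^\times/\pm1$, where we take $12\mid L$. Let $\Lambda=\hat{\mathbb Z}[\mathcal G]$, and write $[\ell]$ for the class of $\ell$ in $\mathcal G$. For $\lambda=\sum c_\ell[\ell]\in\Lambda$ put
$$T^\lambda=\prod Z_\ell(T)^{c_\ell},\qquad U^\lambda=ST^\lambda S^{-1}.$$
Set $\ell^*=[\ell]/\ell$, $\gamma_\ell=\ell^2[\ell]^{-1}$ and $\tau_\ell(X)=G_\ell^{-1}\sigma_\ell(X)G_\ell$. From (2) we get:

| automorphism | image of $T^\lambda$ | image of $U^\lambda$ |
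|---|---|---|
| $\sigma_\ell$ | $T^{\ell\lambda}$ | $U^{\ell^*\lambda}$ |
| $\tau_\ell$ | $T^{\ell^*\lambda}$ | $U^{\ell\lambda}$ |
| $Z_\ell$ | $T^{[\ell]\lambda}$ | $U^{[\ell]\lambda}$ |
| $X\mapsto G_\ell XG_\ell^{-1}$ | $T^{\gamma_\ell\lambda}$ | $U^{\lambda/\gamma_\ell}$ |

All four maps fix every $G_k$. Write $\lambda\perp\mu$ if $T^\lambda$ commutes with $U^\mu$.

**Lemma 2.** *The relation $\perp$ is symmetric, and $\{\lambda:\lambda\perp\mu\}$ is an ideal for each $\mu$. For $e\in\mathcal G$ and $x=T^{1-e}$ we have*
$$U^e=xUx,\qquad (1-e)\perp(1+e),\qquad(1-e^2)\perp2 .$$

*Proof.* Conjugation by $S$ gives the symmetry. Applying $\tau_\ell$ shows that $\lambda\perp\mu$ implies $[\ell]\lambda\perp\mu$, so we have an ideal.

Applying $Z_\ell$ to (4), with $e=[\ell]$, gives $T^eU^eT^e=TUT$. Thus $U^e=xUx$. Since $U$ and $U^e$ commute,
$$U^{1+e}=UxUx=xUxU,$$
and this matrix commutes with $x$. Finally, $1-e^2$ is a multiple of both $1-e$ and $1+e$. It is therefore $\perp$ to both, and hence to their sum. ∎

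Next we compare $TUT=S$ with its image under $\sigma_\ell$. With $G=G_\ell$, these two relations read $U=T^{-1}ST^{-1}$ and $U^{\ell^*}=T^{-\ell}GST^{-\ell}$. Multiplying them in both orders gives
$$U^{1+\ell^*}=T^{-1}U^{-1-\ell}CG^{-1}T^{-\ell}=T^{-\ell}GU^{-1-\ell}CT^{-1}.\tag6$$
Consequently
$$U^{1+\ell}\,(T^{1-\ell}G)\,U^{-1-\ell}=G^{-1}T^{1-\ell}.\tag7$$

Call $\ell$ *good* if $(1+\ell)/2$ is a unit of $\hat{\mathbb Z}$. This means $\ell\equiv1\pmod{12}$ and $\ell\not\equiv-1\pmod p$ for all $p\ge5$. The good units generate the index-two subgroup of $\mathcal G$ given by $\ell\equiv\pm1\pmod{12}$. For good $\ell$ put $v=((1+\ell)/2)^{-1}$ and
$$\lambda_\ell=(1-\ell^2)[v]+\ell^2[\ell]^{-1}-1=(1-\ell^2)([v]-1)+\ell^2([\ell]^{-1}-1).$$

**Lemma 3.** *Let $\ell$ be good.*

*(a) We have $\lambda_\ell\perp4$. Every $U^{2\mu}$ normalises $T^{\mathfrak b}$ for each ideal $\mathfrak b\subset\lambda_\ell\Lambda$.*

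*(b) Let $A$ be a quotient of $\Lambda$ in which $\lambda_\ell=0$ and all $[k]^2=1$. Then $2(1-[\ell])=0$ in $A$. If also $(1-\ell^2)(1-[v])=0$ in $A$, then $[\ell]=1$ in $A$.*

*Proof.* (a) Write $\gamma=\gamma_\ell$ and $\lambda=\lambda_\ell$, and let $\phi$ be conjugation by $U^2$. Put
$$c=(1-\ell)v^*,\qquad h=T^cG,\qquad h'=G^{-1}T^c.$$
Applying $\tau_v$ to (7) gives $\phi(h)=h'$. Since $(U^2T)^2=C$, it follows that $\phi(Th'T^{-1})=T^{-1}hT$. Multiply these two equations. As $2c+\gamma-1=\lambda$, the result is
$$U^2T^\lambda U^{-2}=T^{\lambda/\gamma}.\tag8$$

Complex conjugation gives the same equation with $U^2$ replaced by $U^{-2}$. Hence $\lambda\perp4$. Applying the $\tau_k$ to (8) now shows that $U^2$ acts on $T^{\lambda\Lambda}$ by dividing exponents by $\gamma$. Applying the $Z_k$, so does each $U^{2[k]}$.

(b) Squaring $1-\ell^2[\ell]=(1-\ell^2)[v]$ gives $2\ell^2(1-[\ell])=0$. The last claim follows from the second expression for $\lambda_\ell$. ∎

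**Proposition 4.** *If $12\nmid n$, then $(1-e)\perp4$ for all $e\in\mathcal G$.*

*Proof.* Let $A=\Lambda/\{\lambda:\lambda\perp4\}$. Choose $\ell\equiv1\pmod n$ with $\ell\not\equiv\pm1\pmod{12}$. Put $e=[\ell]$, $x=T^{1-e}$ and $y=U^{1-e}$. Up to scalars,
$$G_\ell S=T^\ell U^{\ell^*}T^\ell\ \propto\ TU^eT=xSx .$$
So $G_\ell\propto xy$. Since $G_\ell$ is real, $xy\propto x^{-1}y^{-1}$. Then $x^2\propto y^{-2}$, so $x^2$ is scalar. Hence $1-e$ is $\perp$ to $2(1-e)+2(1+e)=4$, that is, $e=1$ in $A$.

This $\ell$ and the good units generate $\mathcal G$. Lemmas 2 and 3 therefore give $2(1-[k])=0$ in $A$ for all $k$. Since $1-k^2$ is always even, the last part of Lemma 3(b) gives $[k]=1$ in $A$ for every good $k$. ∎

We pass from such statements to congruence subgroups as follows. Suppose $\Pi$ is a normal subgroup of $\Gamma$, and all $T^{(1-e)\mu}$ lie in the centraliser $\mathcal Z$ of $\rho(\Pi)$ in the general linear group. Then $\mathcal Z$ contains the scalars and is normalised by $\rho(\Gamma)$. The formula $G_\ell=T^\ell U^{\ell^*}T^\ell S^{-1}$ shows that $G_\ell\equiv g_\ell$ modulo $\mathcal Z$. By (2) and the table,
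$$\rho(\Gamma)\mathcal Z/\mathcal Z\ \text{ satisfies the hypotheses of Lemma 1.}\tag9$$

### 2.4. The congruence property when $n$ is odd

We use Beyl's theorem [Bl]: the Schur multiplier of ${\rm SL}_2(\mathbb Z/n)$ is $\mathbb Z/2$ if $4\mid n$, and is trivial otherwise. Recall also that every one-dimensional character of $\Gamma$ is trivial on $\Gamma(12)$.

**Theorem 5.** *Let $S,T$ be any modular data for which $n$ is odd. Then $\rho$ is trivial on $\Gamma(N)$, the entries of $S$ lie in $\mathbb Q(e^{2\pi i/N})$, and (3) holds.*

*Proof.* By Proposition 4, $x=T^{1-[\ell]}$ commutes with $U^4$. Since $U^n$ is scalar, $x$ commutes with $U$, and hence with $S$. So $x$ is scalar, and $(ST^{[\ell]})^3=I$ gives $x^3=1$.

By (9) with $\Pi=\Gamma$, or directly modulo scalars, Lemma 1 applies. Working modulo scalars, part (a) shows that $\rho$ is a projective representation of ${\rm SL}_2(\mathbb Z/n)$. By Beyl's theorem, $\rho$ is a character of $\Gamma$ times a linear representation of that group. So it factors through ${\rm SL}_2(\mathbb Z/12n)$.

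It follows that $G_\ell=x^{-1/\ell}\rho({\rm diag}(\ell,1/\ell))$. Conjugation by $S$ inverts both $G_\ell$ and $\rho({\rm diag}(\ell,1/\ell))$, so $x^2=1$. Thus $x=1$, which is (3).

Lemma 1(a) now applies to $\rho(\Gamma)$ itself, with $N$ in place of $n$, because $T_2$ is scalar. Finally, $\ell\equiv1\pmod N$ gives $G_\ell=I$, so $\sigma_\ell(S)=S$. ∎

### 2.5. Arbitrary $n$

**Theorem 6.** *Let $S,T$ be any modular data.*

*(a) If $3\nmid n$, then $\rho(\Gamma(n))$ commutes with $\rho(\Gamma(4))$, and $\rho(\Gamma)$ is finite.*

*(b) For every $n$, the group $\rho(\Gamma(n))$ is solvable. In particular $\rho(\Gamma)$ has an abelian subgroup of finite index.*

*Proof.* (a) We have $\Gamma(4)\subset\Gamma_1(4)=\langle t,u^4\rangle$. By Proposition 4, (9) applies with $\Pi=\Gamma(4)$, and Lemma 1(a) gives the first claim.

So $\Gamma(4n)$ acts by scalars on each irreducible summand of $\rho|_{\Gamma(4)}$. The determinant of such a summand has finite order, because $\Gamma(4)$ is generated by conjugates of $t^4$. The scalars therefore form a finite group.

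(b) Fix $e=[\ell]$ and put $x=T^{1-e}$, $y=U^{1-e}$. We claim that $\langle x,y\rangle$ is solvable if $\ell$ is good, or if $\ell=1-2\varepsilon_3$.

Let $M=\langle x^\Lambda,y^\Lambda\rangle$. It is preserved by conjugation by $S$ and by the maps in the table. By Lemma 2, $T^{(1+e)\mu}$ and $U^{(1+e)\mu}$ centralise $M$. So $T^{2\mu}$ and $U^{2\mu}$ act on $M$ as $x^\mu$ and $y^\mu$ do.

The matrix $T$ also normalises $M$. Indeed, $T^e=yTy$ gives $T^{-1}yT\in M$. Applying $\sigma_k$ gives $T^{-k}y^{k^*}T^k\in M$, and $k-1$ is even.

As a linear group, $M$ has a largest solvable normal subgroup $R$. The quotient $\bar M=M/R$ has no nontrivial abelian normal subgroup, and all the above automorphisms act on it. We now compute in $\bar M$, with exponents in
$$A=\Lambda/\{\mu:x^\mu\in R\}.$$
By Lemma 2, $x^{(1+e)\mu}$ and $x^{(1-[k]^2)\mu}$ are central. By Lemma 3(a), $x^{\lambda_k\Lambda}$ is abelian and normal for good $k$. So in $A$ we have $e=-1$, all $[k]^2=1$, and $\lambda_k=0$ for all good $k$.

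*Suppose $\ell$ is good.* Lemma 3(b) gives $4=0$ in $A$. Then $1-\ell^2=0$, so the same lemma gives $e=1$, that is, $2=0$. Thus $x$ and $y$ generate a quotient of a dihedral group in $\bar M$, and the claim follows.

*Suppose $\ell=1-2\varepsilon_3$.* Put $\varepsilon'=1-\varepsilon_3$, $x'=x^{\varepsilon'}$ and $y'=y^{\varepsilon'}$. Since $\ell^2=1$, equation (7) reads
$$U^{2\varepsilon'}T^{2\varepsilon_3}=T^{2e\varepsilon_3}U^{2e\varepsilon'}.$$
Hence $x_3y'x_3=y'^{-1}$ in $\bar M$.

Let $k$ be the good unit equal to $5$ at the prime $2$, to $1$ at $3$, and to $2$ elsewhere. As $2(1-[k])=0$ in $A$, the map $\tau_k$ fixes $x_3$. So $x_3y'^kx_3=y'^{-k}$ as well, and therefore $x_3$ inverts $y'^{k-1}$. Since $x_3$ has odd order, $y'^{2(k-1)}=1$. This says $8\varepsilon'=0$ in $A$.

Now $1-k^2=0$ in $A$, so $[k]=1$ by Lemma 3(b), and $G_k$ acts trivially on $\bar M$. Equation (7) for $k$ then says that $y$ commutes with $x'^2$. Applying the maps $\tau$ and $Z$, we see that $x'^2$ is central. Hence $x'^2=y'^2=1$, and $y'$ inverts $x_3$.

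The left side of (6) for $\ell$ acts on $\bar M$ as $y_3$. Every factor of the middle expression normalises $\langle x_3\rangle$. So $\langle x_3\rangle$ is normal in $\langle x,y\rangle\subset\bar M$, and by symmetry so is $\langle y_3\rangle$. The quotient by both is generated by two involutions. This proves the claim.

Return to matrices. Up to sign, $\Gamma(2)$ is the free group on $t^2,u^2$. The image of this free group lies in the product of the commuting groups $\langle x,y\rangle$ and $\langle T^{1+e},U^{1+e}\rangle$. By the claim, a sufficiently deep term $\Pi$ of the derived series of $\Gamma(2)$ satisfies
$$\rho(\Pi)\subset\langle T^{1+e},U^{1+e}\rangle .$$
So $T^{(1-e)\Lambda}$ centralises $\rho(\Pi)$.

The classes $e$ covered by the claim generate $\mathcal G$, so (9) applies for one such $\Pi$. By Lemma 1(b), some term of the derived series of $\Gamma(n)$ has image centralising $\rho(\Pi)$. A deeper term also lies in $\Pi$, and so has abelian image. Thus $\rho(\Gamma(n))$ is solvable.

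Its closure is a compact solvable Lie group, whose identity component is a torus. This gives the last statement. ∎

### 2.6. Further problems

We have not determined whether $\rho(\Gamma(L))$ is always abelian for some $L$. Also, for $n=8$ and $n=16$ we know only that the counterexamples below have rational Verlinde coefficients. These are the only values of $n$ for which we have not decided whether *nonnegative integer* coefficients force the congruence property.

## 3. Examples

### 3.1. Even $n$

It is known that the Ising $S$-matrix leaves one twist undetermined (see [RSW]). We use this freedom, and its analogue for ${\rm SU}(2)_6$.

**Theorem 7.** *All modular data with a given $n$ have the congruence property if and only if $n$ is odd or $n\in\{2,4\}$. If $n$ is even and $n\nmid16$, there is a counterexample with the Ising fusion rules.*

*Proof.* Odd $n$ is Theorem 5. For $n=2,4$, the group $\Gamma(n)$ is normally generated by $t^n$, so $\rho$ is a projective representation of ${\rm SL}_2(\mathbb Z/n)$. If its multiplier class is trivial, we conclude as in Theorem 5. Otherwise $n=4$, and we first tensor with the ${\rm SU}(2)_1$ representation, which is congruence and has the nontrivial class.

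For the converse, start from ${\rm SU}(2)_{h-2}$ with $h=4$ or $8$. This is a congruence representation with basis $e_1,\dots,e_{h-1}$ and
$$S_{rr'}=\sqrt{2/h}\,\sin(\pi rr'/h),\qquad \theta_r:=T_{rr}/T_{11}=e^{2\pi i(r^2-1)/4h}.$$
Let $V_\infty$ consist of the vectors supported on even $r$ and symmetric under $r\mapsto h-r$. Let $V_0$ and $V_1$ consist of those supported on odd $r$ that are antisymmetric and symmetric, respectively. Then $S$ interchanges $V_\infty$ and $V_0$ and preserves $V_1$, while $T$ interchanges $V_0$ and $V_1$ and preserves $V_\infty$.

On $V=V_\infty\oplus V_0\oplus V_1$, multiply $T$ by $z^2$ on the first summand and by $z^{-1}$ on the others, where $z$ is a root of unity. Since $ST$ permutes the summands cyclically, $(ST)^3=I$ persists. The twists $\theta_r$ with $r$ even are multiplied by $z^3$.

On $V_\infty$ the action of $\Gamma(2)$ is multiplied by a character taking $u^2$ to $z^{-2}$. If the new representation is congruence, so is this character. In congruence quotients of $\Gamma(2)$, the element $u^2$ is conjugate to $u^{2\ell^2}$ for every unit $\ell$. So the congruence property forces $(z^3)^{16}=1$.

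For $h=4$, the Ising case, $V$ is the whole space and $\theta_2^{16}=1$. Choosing $z^3\theta_2$ of order $n$ settles all even $n\nmid16$.

For $h=8$, $V$ has the basis $e_1,e_3,e_5,e_7,e_4$ and $f=(e_2+e_6)/\sqrt2$. Tensor $V$ with the square $W$ of the toric code. The $S$-matrix of $W$ has entries $\pm1/4$, and its $T$-eigenvalues are $\pm1$, with multiplicities $10$ and $6$.

Since these multiplicities are even, there is an orthogonal matrix $O$ commuting with $T_W$ such that $O/\sqrt2$ is rational. Replace the basis vectors $f\otimes w_i$ by $f\otimes Ow_i$. The new orthonormal basis consists of rational vectors, and each $G_\ell$ permutes it up to sign. So (2) holds. For generic $O$ the vacuum row has no zeros, and we have modular data.

The choices $z^3=e^{-6\pi i/32}$ and $z^3=e^{-2\pi i/32}$ give $n=8$ and $n=16$. In both cases $(z^3)^{16}\ne1$. ∎

### 3.2. Infinite image

The next result shows that, for modular data, (3) implies neither finiteness nor the congruence property. Both implications were asked about in [CG2, §2.6].

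**Theorem 8.** *There is modular data satisfying (3), with all $S_{0a}>0$ and all $N_{ab}^c\in\mathbb Z_{\ge0}$, for which $\langle S,T\rangle$ is infinite.*

We insert a representation of the triangle group $(2,3,6)$ into data modelled on the quantum double [DVVV] of $\mathbb F_q\rtimes\mathbb F_q^\times$. This is in the spirit of the grafting of Evans and Gannon [EG].

*Proof. Step 1: a representation with infinite image.* Let $z=(-3+4i)/5$. Take an orthonormal basis $v_\kappa$ indexed by $\kappa\in(\frac12+\mathbb Z)/6\mathbb Z$, and put
$$Tv_\kappa=v_{\kappa+1},\qquad Bv_\kappa=z_\kappa v_{\kappa+3},$$
where $z_{1/2}=z_{5/2}=z$, $z_{3/2}=z^2$ and $z_{-\kappa}=\bar z_\kappa$. Then $B^2=(BT)^3=I$. The matrix $BT^3$ has the eigenvalue $z$, which is not a root of unity.

In the $T$-eigenbasis $f_j=6^{-1/2}\sum_\kappa e^{-\pi ij\kappa/3}v_\kappa$, with $0\le j\le5$, we find
$$B_{jk}=\tfrac{(-1)^j}3\,{\rm Re}\Big[i^{\,j-k}\big(2z\cos\tfrac{\pi(j-k)}3+z^2\big)\Big].$$
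These entries are rational and nonzero, the matrix is symmetric, and $B_{00}=-37/75$.

Take the sum of four copies of this representation and four trivial ones, and keep the names $B,T$. By the four squares theorem there is a rational $T$-fixed unit vector $e$ whose component in the trivial part has squared length $37/112$. Then $\langle e,Be\rangle=0$, and $Be$ has a nonzero component in each $T$-eigenspace.

Extend $e$ to a rational orthonormal $T$-eigenbasis $e,X_1,\dots,X_{27}$. Rational points are dense in orthogonal groups, so we may arrange that all $b_j=\langle X_j,Be\rangle$ are nonzero. After changing signs they are positive. From now on $B_{ij}=\langle X_i,BX_j\rangle$. We have $\sum_j b_j^2=1$ and $\sum_jB_{ij}b_j=0$.

*Step 2: the modular data.* Let $q>1$ be a perfect square, $m=q-1$ and $\omega=e^{2\pi i/m}$. Add the permutation representation
$$Se_{h,h'}=e_{h',-h},\qquad Te_{h,h'}=e_{h,h'-h}\qquad(h,h'\in\mathbb Z/m).$$
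As primaries take the $X_j$, the vector $R=(\sqrt m\,e_{0,0}-e)/\sqrt q$, and the vectors
$$(h,k)=m^{-1/2}\sum_{h'}\omega^{kh'}e_{h,h'},$$
where in this last sum $e_{0,0}$ is replaced by $(e_{0,0}+\sqrt m\,e)/\sqrt q$. They form an orthonormal $T$-eigenbasis, with vacuum $(0,0)$. Writing $n_j=\sqrt q\,b_j$, the matrix $S$ is:

| | $(h',k')$ | $R$ | $X_j$ |
|---|---|---|---|
| $(h,k)$ | $\omega^{hk'+h'k}/m-\delta_{h0}\delta_{h'0}/q$ | $\delta_{h0}/q$ | $\delta_{h0}n_j/q$ |
| $R$ | $\delta_{h'0}/q$ | $m/q$ | $-n_j/q$ |
| $X_i$ | $\delta_{h'0}n_i/q$ | $-n_i/q$ | $B_{ij}$ |

It is symmetric and its vacuum row is positive. Relation (2) holds with the permutation $(h,k)\mapsto(\ell h,\ell k)$ fixing $R$ and the $X_j$. Relation (3) holds because $T$ has the eigenvalue $\omega^{hk}$ on $(h,k)$, and its other eigenvalues are sixth roots of unity. The image is infinite by Step 1.

*Step 3: the fusion rules.* Put $\Sigma_h=\sum_k(h,k)$ and $X=\sum_j n_jX_j$. The primary $(0,k)$ sends $(h,k')$ to $(h,k+k')$, and fixes $R$ and each $X_j$. For $h,h',h+h'\ne0$, evaluation on the characters $a\mapsto S_{ad}/S_{0d}$ verifies
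$$\begin{aligned}
(h,k)(h',k')&=(h+h',k+k')+\Sigma_{h+h'}, & R\,(h,k)&=\Sigma_h,\\
(h,k)(-h,k')&=(0,k+k')+R+X, & X_j\,(h,k)&=n_j\Sigma_h,\\
R^2&=\Sigma_0+(m-1)R, & RX_j&=n_jX-X_j.
\end{aligned}$$
By the symmetry of (1),
$$X_iX_j=\delta_{ij}\Sigma_0+(n_in_j-\delta_{ij})R+\sum_lN_{ij}^lX_l,$$
and (1) itself gives
$$N_{ij}^l=\sqrt q\,\Big[(q-2)\,b_ib_jb_l+\sum_d\frac{B_{id}B_{jd}B_{ld}}{b_d}\Big].$$
The rational numbers $b_j>0$ and $B_{ij}$ do not depend on $q$. So when $\sqrt q$ is large and sufficiently divisible, all these coefficients are nonnegative integers. ∎

## Bibliography

[Bl] F. R. Beyl, "The Schur multiplicator of SL(2, Z/mZ) and the congruence subgroup property", Math. Z. **191** (1986).

[By1] P. Bantay, "The Frobenius–Schur indicator in conformal field theory", Phys. Lett. **B394** (1997).

[By2] P. Bantay, "The kernel of the modular representation and the Galois action in RCFT", Commun. Math. Phys. **233** (2003).

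[CDT] F. Calegari, V. Dimitrov and Y. Tang, "The unbounded denominators conjecture", J. Amer. Math. Soc. **38** (2025).

[CG1] A. Coste and T. Gannon, "Remarks on Galois symmetry in rational conformal field theories", Phys. Lett. **B323** (1994).

[CG2] A. Coste and T. Gannon, "Congruence subgroups and rational conformal field theory", arXiv preprint (1999).

[CNW] L. Chang, S.-H. Ng and Y. Wang, "Modular fusion categories with trivial Torelli group actions", arXiv:2608.04462.

[dBG] J. de Boer and J. Goeree, "Markov traces and II₁ factors in conformal field theory", Commun. Math. Phys. **139** (1991).

[DLN] C. Dong, X. Lin and S.-H. Ng, "Congruence property in conformal field theory", Algebra Number Theory **9** (2015).

[DVVV] R. Dijkgraaf, C. Vafa, E. Verlinde and H. Verlinde, "The operator algebra of orbifold models", Commun. Math. Phys. **123** (1989).

[EG] D. E. Evans and T. Gannon, "The exoticness and realisability of twisted Haagerup–Izumi modular data", Commun. Math. Phys. **307** (2011).

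[G] T. Gannon, "Modular data: the algebraic combinatorics of conformal field theory", J. Algebraic Combin. **22** (2005).

[NS] S.-H. Ng and P. Schauenburg, "Congruence subgroups and generalized Frobenius–Schur indicators", Commun. Math. Phys. **300** (2010).

[RSW] E. Rowell, R. Stong and Z. Wang, "On classification of modular tensor categories", Commun. Math. Phys. **292** (2009).

[SZ] Y. Sommerhäuser and Y. Zhu, "Hopf algebras and congruence subgroups", Mem. Amer. Math. Soc. **219** (2012).

[X] F. Xu, "Some computations in the cyclic permutations of completely rational nets", Commun. Math. Phys. **267** (2006).
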